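\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assump}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nF}[1]{\|#1\|_{\rm F}}
\newcommand{\nm}[1]{\|#1\|_{\max}}
\newcommand{\nr}[1]{\|#1\|_{2,\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\deb}{deb}

\begin{document}
\title{Optimal Inference for Arbitrary Linear Forms\\ in Noisy Matrix Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately one can infer an arbitrary linear form of a low-rank matrix from noisy samples of its entries. The optimal length of a confidence interval is the sum of two terms: the Cram\'er--Rao standard deviation, and a second-order term that reflects the curvature of the set of low-rank matrices. One estimator attains this length for every linear form, however dense or poorly aligned with the singular spaces. It is asymptotically normal and efficient whenever the first term dominates. The signal need only dominate the spectral norm of the noise, and the condition number and the aspect ratio are unrestricted. The initial estimate may have entrywise error as large as the noise, and we construct such estimates.
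\end{abstract}

\section{Introduction}
In noisy matrix completion one observes $n$ independent copies of a pair $(X,Y)$ with
\begin{equation}\label{model}
Y=\ip MX+\xi .
\end{equation}
Here $M\in\mathbb R^{d_1\times d_2}$ has rank $r$, $d_1\ge d_2$, $X$ is uniform on $\{e_ie_j^\top\}$, and $\xi$ is centered noise of variance $\sigma^2$. Our target is $m_T=\ip MT$ for a given matrix $T$. Let $M=U\Lambda V^\top$ be the thin singular value decomposition, with singular values $\lambda_1\ge\dots\ge\lambda_r>0$, condition number $\kappa$ and incoherence $\mu$. Write $P_U=UU^\top$, $P_U^\perp=I-P_U$, and
\[
\tau=\sigma\sqrt{d_1d_2/n},\qquad \cP T=T-P_U^\perp TP_V^\perp .
\]
Thus $\tau$ is the effective noise level, and $\cP$ projects onto the tangent space at $M$.

Recovery of $M$ has been studied extensively since \citet{CR09}; see \citet{KMO10} and \citet{KLT11} for the noisy case. Inference is more recent. \citet{CFMY19} treated single entries. \citet{XY21} treated linear forms, starting from an estimate with entrywise error $o(\sigma/\sqrt{\log d_1})$. With $\alpha_d=d_1/d_2$, their normal approximation requires
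\begin{equation}\label{XY}
\nF{\cP T}\gg\|T\|_{\ell_1}\sqrt{\frac r{d_1}}\,\max\Big\{\mu\sqrt{\frac{r\log d_1}{d_2}},\ \frac{\kappa\mu\tau}{\lambda_r}\sqrt{\alpha_d\,rd_1\log^2d_1}\Big\}.
\end{equation}
The closest later work is \citet{MDXY}. They avoid sample splitting, obtain the variance $\tau^2\nF{\cP T}^2$, and prove a lower bound of order $\tau\nF{\cP T}$ on interval length. With $\chi=\|T\|_{\ell_1}\sqrt{r/d_2}/\nF{\cP T}$, and up to a factor coming from the initializer, they need
\begin{equation}\label{MDXY}
n\gg\chi^2\kappa^2\mu^5r^5d_1\log^2d_1,\qquad \lambda_r\gg\chi\kappa\tau\sqrt{\alpha_d\,\mu^6r^5d_1\log^2d_1}.
\end{equation}
\citet{MX24} identify this variance as the Cram\'er--Rao bound and extend the theory to tensors, again with a dependence on $\|T\|_{\ell_1}$. Some dense forms have been treated. \citet{CHLZ23} consider averages along a row, and \citet{CKL24} averages over a block, under designs more general than ours but with stronger signals. \citet{XCH25} allow general forms in tensor regression and tensor PCA, under alignment conditions and with a larger sample or signal than estimation needs.

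We remove the restrictions on $T$ in model \eqref{model}. The answer depends on three quantities:
\begin{equation}\label{three}
s_1=\tau\nF{\cP T},\qquad s_2=\tau^2\nF{\Lambda^{-1}}\nF T,\qquad \eps=\sqrt{\frac{\mu rd_1}n}+\frac{\tau\sqrt{d_1}}{\lambda_r}.
\end{equation}
Suppose that $\eps\to0$, that $n\ge d_2\log d_1$, and that some initial estimate has entrywise error $O(\sigma)$. We construct one matrix estimator whose plug-in values satisfy, for every $T$,
\[
\wh m_T-m_T=\frac{d_1d_2}n\sum_{a=1}^n\xi_a\ip{\cP T}{X_a}+O_P(\eps s_1+s_2).
\]
Hence $(\wh m_T-m_T)/s_1$ is asymptotically standard normal as soon as $s_2/s_1\to0$. This condition replaces \eqref{XY} and \eqref{MDXY}. When it fails, we still obtain valid intervals, of length $O_P(s_1+s_2)$. Conversely, for Gaussian noise and $n\ge\mu rd_1\log d_1$, no interval that is valid in a neighborhood of $M$ is shorter in order than $s_1+s_2$. This lower bound holds at each pair $(M,T)$.

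If $\nm M=O(\sigma)$, the zero matrix serves as the initial estimate. For bounded $\mu r$ we also construct one, by a nonconvex program, from $n\ge Cd_1\log d_1$ observations at any noise level. Polynomial-time constructions cost additional logarithmic factors; Section~\ref{sec:init} says what remains open.

In place of spectral truncation, we use a reconstruction formula that is exact on rank-$r$ matrices even when the estimated singular vectors are inexact. Its Taylor expansion with remainder has two terms. Applying this expansion one observation at a time yields a martingale, and only Frobenius norms of $T$ appear.

Section~\ref{sec:est} defines the estimator and Section~\ref{sec:normal} gives its expansion. Section~\ref{sec:ci} contains the confidence intervals and the lower bound, and Section~\ref{sec:init} the initial estimates. The theorems are proved in Section~\ref{sec:proofs} and the lemmas in the Appendix.

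\section{Estimation of Linear Forms}\label{sec:est}
We write $\|\cdot\|$ for the spectral or Euclidean norm, $\nm\cdot$ for the largest absolute entry and $\nr\cdot$ for the largest Euclidean norm of a row. The rank is known, $d_1\ge3$, and $n$ is a multiple of four. For a matrix $B$ and a batch $\mathfrak B$ of $m$ observations, let
\[
\deb(B;\mathfrak B)=B+\frac{d_1d_2}m\sum_{a\in\mathfrak B}\big(Y_a-\ip B{X_a}\big)X_a .
\]
Given $S\in\mathbb R^{d_1\times r}$ and $W\in\mathbb R^{d_2\times r}$ with orthonormal columns, let
\begin{equation}\label{N}
F^-=W(S^\top FW)^{-1}S^\top,\qquad \cN(F)=FF^-F .
\end{equation}
We call $S^\top FW$ the core of $F$, and set $F^-=0$ if the core is singular.

\begin{assump}\label{a:init}
From $n/4$ observations one can compute $\wh M^{\rm init}$ such that $\nm{\wh M^{\rm init}-M}\le b$ with probability at least $1-p_0$. The number $b$ is known, and $b\le K\sigma$ for a constant $K\ge1$.
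\end{assump}

Divide the data into four equal folds $\mathfrak D_1,\dots,\mathfrak D_4$, indexed modulo four. For $l=1,\dots,4$ proceed as follows.
\begin{itemize}
\item \emph{Step 1 (Initialization).} Compute $B_0=\wh M^{\rm init}$ from $\mathfrak D_{l+1}$.
\item \emph{Step 2 (Subspaces).} Let $S$ and $W$ be the top $r$ left and right singular vectors of $\deb(B_0;\mathfrak D_{l+2})$.
\item \emph{Step 3 (Refinement).} Obtain $B_1$ by clipping each entry of $\cN(\deb(B_0;\mathfrak D_{l+3}))$ to within $b$ of the corresponding entry of $B_0$.
\item \emph{Step 4 (Reconstruction).} Set $\wh M_l=\cN(\deb(B_1;\mathfrak D_l))$.
\end{itemize}
The final estimates are $\wh M=\frac14\sum_l\wh M_l$ and $\wh m_T=\ip{\wh M}T$.

\paragraph{Debiasing.} This operation is taken from \citet{XY21}, and the rotation of folds from \citet{DML18}. Step 3 is what allows an initial error as large as the noise. If $b\le\gamma\sigma$ with $\gamma$ small, one may take $B_1=B_0$, and $b$ need not be known. The proofs then apply with $\eps+\gamma$ in place of $\eps$.

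\paragraph{Reconstruction.} Formula \eqref{N} is known as the generalized Nystr\"om approximation \citep{Nak20} and as the orthographic retraction \citep{AO15}. It was used for low-rank estimation by \citet{CCZ16} and \citet{ZLRY20}. A related observation, that refitting absorbs the error in preliminary singular vectors, underlies \citet{CHLZ23}. Our contribution is the analysis of its linear forms.

\section{Expansion and Asymptotic Normality of $\wh m_T$}\label{sec:normal}
\subsection{General result}
\begin{assump}\label{a:inc}
$\nr U\le\nu_1$ and $\nr V\le\nu_2$, where $\nu_k=\sqrt{\mu r/d_k}$.
\end{assump}
\begin{assump}\label{a:noise}
$\xi$ is independent of $X$, $\E\xi=0$, $\E\xi^2=\sigma^2>0$, and $\E e^{t\xi}\le e^{t^2\sigma^2}$ for all $t$.
\end{assump}
Unless stated otherwise, $C$ denotes a constant that depends only on $K$.

\begin{theorem}\label{t:main}
Let Assumptions \ref{a:init}--\ref{a:noise} hold and $n\ge d_2\log d_1$. There is an event $\cE$, not depending on $T$, with $\PP(\cE^c)\le C\eps+4p_0$, such that for every $T\in\mathbb R^{d_1\times d_2}$,
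\begin{equation}\label{expansion}
\E\,|\wh m_T-m_T-L_T|\one_\cE\le C(\eps s_1+s_2),\qquad L_T=\frac{d_1d_2}n\sum_{a=1}^n\xi_a\ip{\cP T}{X_a}.
\end{equation}
If $s_1>0$, then
\[
\sup_x\Big|\PP\Big(\frac{\wh m_T-m_T}{s_1}\le x\Big)-\Phi(x)\Big|\le C\sqrt{\eps+\frac{s_2}{s_1}}+4p_0 .
\]
\end{theorem}

The condition $\eps\to0$ compares $n$ with $\mu$ times the number of parameters, and $\lambda_r$ with the spectral norm of the noise. Since $\nF{\Lambda^{-1}}\le\sqrt r/\lambda_r$, we also have
\begin{equation}\label{ratio}
\frac{s_2}{s_1}\le\frac{\tau\sqrt{d_1}}{\lambda_r}\cdot\frac{\sqrt{r/d_1}\,\nF T}{\nF{\cP T}} .
\end{equation}
Under the alignment assumption of \citet{XY21}, the last factor is at most $1/\alpha_T$, where $\alpha_T$ is their alignment parameter. Thus $\eps+s_2/s_1\to0$ whenever their error bound tends to zero, and the same is true under \eqref{MDXY}. The improvement is in the range of validity. The square root comes from Markov's inequality, and for sparse forms and strong signals the earlier Berry--Esseen bounds can be smaller than ours.

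\subsection{Examples}
Suppose that $\eps\to0$ and $p_0\to0$.

\paragraph{Example 1.} For $T=e_ie_j^\top$, normality holds if $\|U^\top e_i\|+\|V^\top e_j\|\gg\tau\nF{\Lambda^{-1}}$. In particular, it holds if the left side is at least a constant times $\sqrt{r/d_1}$, whatever $\kappa$ and $\alpha_d$ may be.

\paragraph{Example 2.} Let $T$ be a matrix of signs with $\nF{\cP T}\asymp\sqrt{r/d_2}\,\nF T$. This is the typical size, since $\cP$ has rank $r(d_1+d_2-r)$. Then \eqref{XY} fails for every $n$, and \eqref{MDXY} needs $n\gg d_1^2d_2$. By \eqref{ratio}, Theorem~\ref{t:main} gives normality with no further condition.

\paragraph{Example 3.} If $\cP T=0$, then $s_1=0$ and no earlier result quoted above applies. Theorem~\ref{t:main} gives $\wh m_T-m_T=O_P(s_2)$.

\section{Confidence Intervals and Their Optimality}\label{sec:ci}
Take $B_1$ and $\wh M_1$ from the rotation $l=1$, and put
\[
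\wh\tau^2=\frac{d_1d_2}n\cdot\frac4n\sum_{a\in\mathfrak D_1}(Y_a-\ip{B_1}{X_a})^2,\qquad
\wh s_1=\wh\tau\nF{\wh\cP T},\qquad \wh s_2=\wh\tau^2\nF{\wh M_1^+}\nF T .
\]
Here $\wh\cP$ is the tangent projection at $\wh M_1$, and $\wh M_1^+$ is the pseudoinverse. For $\theta\in(0,1)$ and $A\ge1$, let $z=\Phi^{-1}(1-\theta/2)$ and
\[
{\rm CI}_{\theta,A}=\big[\wh m_T-z\wh s_1-A\wh s_2,\ \wh m_T+z\wh s_1+A\wh s_2\big].
\]

\begin{theorem}\label{t:ci}
Consider any sequence of problems as in Theorem~\ref{t:main}, with $K$ fixed, $\eps\to0$, $p_0\to0$ and arbitrary $T\ne0$.
\begin{enumerate}
\item[(i)] If $s_2/s_1\to0$, then $(\wh m_T-m_T)/\wh s_1\to N(0,1)$ in distribution and $\wh s_1/s_1\to1$ in probability.
\item[(ii)] In all cases ${\rm CI}_{\theta,A}$ has length $O_P(s_1+As_2)$, and
$\liminf\PP(m_T\in{\rm CI}_{\theta,A})\ge1-\theta-C_{K,\theta}/A$.
\end{enumerate}
\end{theorem}

The sequence is arbitrary, so coverage is uniform in $T$. Any prescribed level is reached with length $O_P(s_1+s_2)$ by taking a slightly smaller $\theta$ and a large constant $A$. We have not computed $C_{K,\theta}$; it can be bypassed by letting $A\to\infty$ arbitrarily slowly.

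For the converse, let $\mathcal M$ consist of the rank-$r$ matrices $M'$ with incoherence at most $4\mu$, smallest nonzero singular value at least $\lambda_r/2$, and $\nm{M'-M}\le\sigma$. Assumption~\ref{a:init} holds trivially on $\mathcal M$, so Theorem~\ref{t:ci} covers this class when $\eps\to0$.

\begin{theorem}\label{t:low}
Let Assumption~\ref{a:inc} hold, $\xi\sim N(0,\sigma^2)$, $\lambda_r\ge\tau\sqrt{d_1}$ and $n\ge\mu rd_1\log d_1$. For each $\eta>0$ there is $c_\eta>0$, depending only on $\eta$, with the following property. For every $T$, if an interval $\rm CI$ covers $\ip{M'}T$ with probability at least $1-\theta$ under each $M'\in\mathcal M$, then
\[
\PP_M\big({\rm length}({\rm CI})\ge c_\eta(s_1+s_2)\big)\ge1-2\theta-\eta .
\]
\end{theorem}

In particular, valid intervals of length $O_P(s_1)$ at a level above $1/2$ exist only if $s_2=O(s_1)$. The condition $s_2=o(s_1)$ is therefore sharp up to the difference between $o$ and $O$.

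\section{Initial Estimates}\label{sec:init}
If $\nm M\le b\le K\sigma$ for a known $b$, Assumption~\ref{a:init} holds with $\wh M^{\rm init}=0$ and $p_0=0$. For smaller noise we use a stagewise scheme, in the spirit of \citet{HW14} and \citet{CLY26}, who remove polynomial dependence on $\kappa$ in this way. As in the latter work on noiseless recovery, we track row, column and entrywise errors together, through
\[
\|\Delta\|_\#=\max\Big\{\frac{\nr\Delta}{\nu_1},\ \frac{\nr{\Delta^\top}}{\nu_2},\ \frac{\nm\Delta}{\nu_1\nu_2}\Big\}.
\]
Call a pair $(S,W)$ \emph{admissible} if $\|S\|,\|W\|\le1$, $\nr S\le\nu_1$ and $\nr W\le\nu_2$.

Start from $B^{(0)}$ with $\nm{B^{(0)}-M}\le b_0$, where $b_0\ge\sigma$. Put
\begin{gather*}
t_0=\lceil\log_2(2\sqrt{\mu r}\,b_0/\sigma)\rceil,\qquad t_1=t_0+1+\lceil\log_2(2\mu r)\rceil,\qquad m=\lfloor n/(4t_1)\rfloor,\\
\rho=\sqrt{\mu rd_1\log d_1/m},\qquad h_*=\rho\sigma\sqrt{d_1d_2/(\mu r)},\\
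h_0=C_1h_*(1+\sqrt{\mu r}\,b_0/\sigma),\qquad h_{t+1}=h_t/2+C_1h_*,
\end{gather*}
where $C_1$ is the absolute constant of Lemma~\ref{l:bern}. For $t=0,\dots,t_1-1$, write $h=h_t$ and perform the following round.
\begin{enumerate}
\item Debias $B^{(t)}$ with four new batches of size $m$, obtaining $F_1,\dots,F_4$.
\item Let $\wh U\wh\Lambda\wh V^\top$ be the rank-$r$ truncation of $F_1$. Find an admissible pair with $\|(S-\wh U)^\top F_1\|\le h$ and $\|F_1(W-\wh V)\|\le h$. This is a convex feasibility problem.
\item Let $\Gamma=(S^\top F_2W)^{-1}$ if $\wh\Lambda\succeq5hI$, and $\Gamma=(\wh\Lambda+hI)^{-1}$ otherwise.
\item Set $B^{(t+1)}=F_3W\Gamma S^\top F_4$.
\end{enumerate}

\begin{theorem}\label{t:init}
Let Assumptions \ref{a:inc} and \ref{a:noise} hold, and let $\ell=\log(2\mu rb_0/\sigma)$. For an absolute constant $C$, we have $\nm{B^{(t_1)}-M}\le\sigma$ with probability at least $1-C\ell d_1^{-2}$ if either
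\begin{enumerate}
\item[(a)] $n\ge C\ell\mu^2r^2d_1\log d_1$, or
\item[(b)] $n\ge C\ell\mu rd_1\log d_1$, $\mu r^2\le d_1$ and $\lambda_r\ge C\tau\sqrt{\ell d_1\log d_1}$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(c)] If $n\ge C\mu^2r^2d_1\log d_1$, there is an estimator $B^{(0)}$ with $\nm{B^{(0)}-M}\le C\mu r\sigma$ with probability at least $1-Cd_1^{-2}$.
\end{enumerate}
\end{theorem}

The constructions take $\mu$, $r$ and $\sigma$ as inputs; an upper bound on $\sigma$ of the right order suffices. With $B^{(0)}=0$ and a known $b_0\ge\nm M$, parts (a) and (b) give polynomial-time estimates. Part (c) solves a nonconvex problem. Running (c) and then (a) on separate halves of the data replaces $\ell$ by $O(\log(2\mu r))$, whatever $\nm M/\sigma$ is. Thus, for bounded $\mu r$ and $d_1\to\infty$, Theorems \ref{t:main} and \ref{t:ci} need only $n\ge Cd_1\log d_1$ and $\lambda_r\gg\tau\sqrt{d_1}$.

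One would like to verify Assumption~\ref{a:init} in polynomial time from $n\ge C\mu rd_1\log d_1$ and $\lambda_r\ge C\tau\sqrt{d_1}$ alone. We have not proved this when $\nm M\gg\sigma$. For $\mu r^2\le d_1$, part (b) misses it by logarithmic factors.

\section{Proofs}\label{sec:proofs}
\subsection{Perturbation of the reconstruction}
Fix $S$ and $W$ with orthonormal columns such that
\begin{equation}\label{delta}
\delta:=\max\{\|P_U^\perp S\|,\|P_V^\perp W\|\}\le1/2 .
\end{equation}
For $F$ with invertible core, define
\[
T_F=(I-FF^-)^\top T(I-F^-F)^\top,\qquad H_F=T-T_F .
\]

\begin{lemma}\label{l:alg}
(i) If $F$ and $F_1=F+G$ have invertible cores, then $F_1^-=F^--F^-GF_1^-$ and
\[
\cN(F_1)-\cN(F)=G-(I-FF^-)(G-GF_1^-G)(I-F^-F).
\]
In particular, $\ip{\cN(F_1)-\cN(F)}T=\ip G{H_F}+\ip{GF_1^-G}{T_F}$.

(ii) $\cN(M)=M$, $\|MM^--P_U\|\le2\delta$, $\|M^-M-P_V\|\le2\delta$, and $\nF{H_M-\cP T}\le C\delta\nF{\cP T}$.

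(iii) If $F=M+G$ with $\|G\|\le\lambda_r/4$, then the core of $F$ is invertible, $\|F^-\|\le2/\lambda_r$, $\nF{F^-}\le2\nF{\Lambda^{-1}}$, $\nF{T_F}\le C\nF T$, and
\[
\nF{T_F-T_M}\le C\big(\nF{T_M^\top GM^-}+\nF{M^-GT_M^\top}\big).
\]
\end{lemma}

\begin{lemma}\label{l:op}
For a fixed $B$ and a batch of size $m\ge\frac14d_2\log d_1$,
\[
\E\|\deb(B;\mathfrak B)-M\|\le C(\sigma+\nm{M-B})\sqrt{d_1^2d_2/m}.
\]
\end{lemma}

The next result is the main step. It does not use incoherence.

\begin{theorem}\label{t:key}
Let \eqref{delta} hold, $n\ge d_2\log d_1$ and $\eps\le1/(64K)$. Fix $B$ with $\nm{M-B}\le2K\sigma$, and write $F=\deb(B;\mathfrak B)=M+Z$ for a batch of size $m=n/4$. There is an event $\cA$ with $\PP(\cA^c)\le C\eps$, on which $\|Z\|\le\lambda_r/8$, such that for every $T$,
\[
\E\,\big|\ip{\cN(F)-M}T-\ip Z{H_M}\big|\one_\cA\le Cs_2,\qquad
\tau\,\E\,\nF{H_F-H_M}\one_\cA\le Cs_2 .
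\]
\end{theorem}

\begin{proof}
Put $\Delta=M-B$ and
\[
g_k=\frac{d_1d_2}m(\xi_k+\ip\Delta{X_k})X_k,\qquad D=\E g_k=\frac\Delta m,\qquad Z_k=\sum_{a\le k}(g_a-D),
\]
so that $Z=Z_m$. We have $\nF D\le8K\tau/\sqrt n\le\lambda_r/8$. For any fixed matrices $J,J_1,J_2$,
\begin{equation}\label{var}
\E\ip{g_k}J^2\le\frac{C\tau^2}m\nF J^2,\qquad\text{and hence}\qquad
\E\nF{J_1Z_kJ_2}^2\le C\tau^2\nF{J_1}^2\nF{J_2}^2 .
\end{equation}
Let $\cA=\{\max_{k\le m}\|Z_k\|\le\lambda_r/8\}$. Doob's inequality and Lemma~\ref{l:op} give $\PP(\cA^c)\le C\eps$.

Define $F_k=M+Z_k$, $\bar F_k=F_{k-1}-D$ and $T_k=T_{\bar F_k}$. Let $I_k$ be the indicator of $\{\max_{a<k}\|Z_a\|\le\lambda_r/8\}$. Then $\bar F_k$, $T_k$ and $I_k$ depend only on the first $k-1$ observations, and Lemma~\ref{l:alg}(iii) applies to $\bar F_k$ when $I_k=1$. Together with \eqref{var}, it gives
\begin{equation}\label{Tk}
\E I_k\nF{T_k-T_M}^2\le C\tau^2\nF{\Lambda^{-1}}^2\nF T^2=Cs_2^2/\tau^2 .
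\end{equation}
The same argument with $G=Z$ proves the second claim.

Now $F_k=\bar F_k+g_k$ and $F_{k-1}=\bar F_k+D$. Expand both around $\bar F_k$ by Lemma~\ref{l:alg}(i), subtract, and sum over $k$. On $\cA$ this gives
\begin{align*}
\ip{\cN(F)-M}T-\ip Z{H_M}={}&\sum_kI_k\ip{g_k-D}{T_M-T_k}\\
&+\sum_k\ip{g_kF_k^-g_k}{T_k}-\sum_k\ip{DF_{k-1}^-D}{T_k}.
\end{align*}
The first sum is a martingale. By \eqref{var} and \eqref{Tk}, its second moment is at most $Cs_2^2$. On $\cA$, the absolute value of the third sum is at most $Cm\nF D^2\nF T/\lambda_r\le Cs_2$.

For the second sum, note that $g_k$ has rank at most one, so $g_kJg_k=\tr(Jg_k)g_k$ for every $J$. The first identity in Lemma~\ref{l:alg}(i) therefore gives
\[
\tr(F_k^-g_k)=\tr(\bar F_k^-g_k)\big(1-\tr(F_k^-g_k)\big).
\]
On $\cA$ we have $\|g_k\|\le3\lambda_r/8$, so $|\tr(F_k^-g_k)|\le\|F_k^-\|\|g_k\|\le1$. Consequently
\[
|\ip{g_kF_k^-g_k}{T_k}|\one_\cA\le2I_k\,|\tr(\bar F_k^-g_k)|\,|\ip{g_k}{T_k}| .
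\]
Condition on the first $k-1$ observations and apply Cauchy--Schwarz and \eqref{var}. The expectation of the right side is at most $C\tau^2\nF{\Lambda^{-1}}\nF T/m=Cs_2/m$. Summing over $k$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
We may assume $\eps\le1/(64K)$, since otherwise $\cE=\emptyset$ works. Fix a rotation $l$.

Let $M+Z'$ be the debiased matrix in Step 2, with top singular values $\wh\Lambda$. Let $\cE_1$ be the event that $\nm{B_0-M}\le b$ and $\|Z'\|\le\lambda_r/3$. We have $P_U^\perp S=P_U^\perp Z'W\wh\Lambda^{-1}$, and similarly for $W$. By Weyl's inequality, $\delta\le3\|Z'\|/(2\lambda_r)\le1/2$ on $\cE_1$. Lemma~\ref{l:op} gives
\begin{equation}\label{E1}
\PP(\cE_1^c)\le p_0+C\eps,\qquad \E\,\delta\one_{\cE_1}\le C\eps .
\end{equation}

Condition on the first two folds used, and suppose $\cE_1$ holds. Apply Theorem~\ref{t:key} to Step 3 with $T=e_ie_j^\top$, and let $\cE_2$ be the intersection of $\cE_1$ with its event. For this $T$,
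\[
s_1^2\le2\tau^2\nu_2^2\le2\sigma^2\eps^2,\qquad
s_2\le\frac{\tau\sqrt{d_1}}{\lambda_r}\,\sigma\sqrt{\frac{rd_2}n}\le\sigma\eps^2 .
\]
So the error in entry $(i,j)$ before clipping is $x+y$, where $\E x^2\le C\sigma^2\eps^2$ by \eqref{var} and Lemma~\ref{l:alg}(ii), and $\E|y|\one_{\cE_2}\le C\sigma\eps^2$. The clipping interval contains $M_{ij}$ and has length $2b$. Thus $\Delta=M-B_1$ satisfies $\Delta_{ij}^2\le\min(|x+y|,2b)^2\le4x^2+4b|y|$, and
\begin{equation}\label{refined}
\nm\Delta\le2K\sigma,\qquad \max_{i,j}\E\big[\Delta_{ij}^2\one_{\cE_2}\mid B_0,S,W\big]\le C\sigma^2\eps^2 .
\end{equation}

Next apply Theorem~\ref{t:key} to Step 4, conditionally on the other three folds, with an arbitrary $T$. Let $\cE_3$ be the intersection of $\cE_2$ with its event. With $\Xi=(4d_1d_2/n)\sum_{a\in\mathfrak D_l}\xi_aX_a$,
\[
\ip Z{H_M}-\ip\Xi{\cP T}=\ip\Xi{H_M-\cP T}+\ip{Z-\Xi}{H_M}.
\]
Both terms on the right are conditionally centered. The first has conditional standard deviation at most $C\delta s_1$. The second has conditional variance at most $(4d_1d_2/n)\sum_{i,j}(H_M)_{ij}^2\Delta_{ij}^2$. Since $H_M$ depends on the data only through $(S,W)$, the bounds \eqref{E1} and \eqref{refined} give
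\[
\E\,\big|\ip{\wh M_l-M}T-\ip\Xi{\cP T}\big|\one_{\cE_3}\le C(\eps s_1+s_2).
\]
Intersecting the four events $\cE_3$ and averaging over $l$ proves \eqref{expansion}.

Finally, $L_T$ is a sum of i.i.d.\ centered variables with total variance $s_1^2$. Also $\nm{\cP T}\le\sqrt2\,\nu_2\nF{\cP T}$, because $\nF{\cP(e_ie_j^\top)}^2\le2\nu_2^2$. The Berry--Esseen theorem bounds the Kolmogorov distance between $L_T/s_1$ and $N(0,1)$ by $C\nu_2\sqrt{d_1d_2/n}\le C\eps$. Now apply Markov's inequality to the remainder at level $s_1\sqrt{\eps+s_2/s_1}$, and use that $\Phi$ is Lipschitz. \qed

\subsection{Proof of Theorem~\ref{t:ci}}
Keep the notation above, with $l=1$ and $\wh M_1=\cN(F)$. Given the other folds, and on $\cE_2$, the mean squared residual has expectation $\sigma^2+\nF\Delta^2/(d_1d_2)$ and variance at most $C\sigma^4/n$. Hence $\wh\tau/\tau\to1$ in probability by \eqref{refined}.

On $\cE$ the matrix $\wh M_1$ has rank $r$, and Lemma~\ref{l:alg} gives $\|\wh M_1-M\|\le C\|Z\|$, which is $o_P(\lambda_r)$. Weyl's inequality gives $\wh s_2/s_2\to1$ in probability. By Wedin's theorem and \eqref{E1}, the angles between $(S,W)$ and the singular spaces of $\wh M_1$ are $o_P(1)$. Moreover $H_{\wh M_1}=H_F$, since $\wh M_1W=FW$ and $S^\top\wh M_1=S^\top F$. Apply Lemma~\ref{l:alg}(ii) to both $M$ and $\wh M_1$, and use the second claim of Theorem~\ref{t:key}. This yields
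\[
\wh s_1=(1+o_P(1))s_1+(1+o_P(1))R',\qquad \E|R'|\one_\cE\le Cs_2,
\]
where $R'=\tau(\nF{H_F}-\nF{H_M})$. Part (i) and the length bound follow.

Fix a small $\eta>0$ and let $R=\wh m_T-m_T-L_T$. With probability tending to one, the half-length of the interval is at least $z(1-\eta)s_1-2z|R'|+As_2/2$. The interval can then miss $m_T$ only if
\[
|L_T|>z(1-2\eta)s_1\qquad\text{or}\qquad |R|+2z|R'|>z\eta s_1+As_2/2 .
\]
The first event has probability at most $2\Phi(-z(1-2\eta))+o(1)$; it is empty if $s_1=0$. By Markov's inequality, the second has probability at most $C_{K,\theta}(\eps/\eta+1/A)+o(1)$. Pass to the limit and then let $\eta\to0$. \qed

\subsection{Proof of Theorem~\ref{t:low}}
Let $c>0$ be small; here $C$ is absolute. We construct a random $M'$ with two properties:
\begin{itemize}
\item with probability at least $1-Cc$, $M'\in\mathcal M$ and $\ip{M'-M}T\ge c^3(s_1+s_2)/6$;
\item the mixture $\E\PP_{M'}$ is within $Cc$ of $\PP_M$ in total variation.
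\end{itemize}
Then, under $\PP_M$, the upper endpoint of $\rm CI$ is at least $m_T+c^3(s_1+s_2)/6$ with probability at least $1-\theta-Cc$. The lower endpoint is at most $m_T$ with probability at least $1-\theta$. Taking $c$ small in terms of $\eta$ proves the theorem.

Pinsker's inequality gives
\begin{equation}\label{pinsker}
{\rm TV}(\PP_{M'},\PP_{M''})\le\nF{M'-M''}/(2\tau).
\end{equation}
Let $T^\perp=P_U^\perp TP_V^\perp$ and $s_\perp=\tau^2\nF{\Lambda^{-1}}\nF{T^\perp}$. Since $\tau\nF{\Lambda^{-1}}\le1$, we have $s_2\le s_1+s_\perp$. We may assume $T\neq0$.

\paragraph{Case 1: $s_\perp\le s_1/c^2$.} One of $\nF{U^\top T}$ and $\nF{TV}$ is at least $\nF{\cP T}/\sqrt2$. Suppose it is the first; the other case is symmetric. Take
\[
M'=M+c\tau P_UT/\nF{U^\top T}=U\Lambda(V+G)^\top,\qquad \|G\|\le c\tau/\lambda_r\le c/\sqrt{d_1}.
\]
An orthonormal basis for the columns of $V+G$ has row norms at most $(\nu_2+c/\sqrt{d_1})/(1-c)\le2\nu_2$. Also $\lambda_r(M')\ge(1-c)\lambda_r$ and $\nm{M'-M}\le c\tau\nu_2\le\sigma$. So $M'\in\mathcal M$. The form increases by at least $cs_1/\sqrt2$, while $s_1+s_2\le3s_1/c^2$. The second property follows from \eqref{pinsker}.

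\paragraph{Case 2: $s_\perp>s_1/c^2$.} We use a random-sign prior, as in nonparametric testing \citep{IS03}. Write the thin SVD as $T^\perp=\nF{T^\perp}U_1{\rm diag}(t_k)V_1^\top$, and let $\omega_l=\lambda_l^{-1}/\nF{\Lambda^{-1}}$. Then $\sum t_k^2=\sum\omega_l^2=1$. With independent signs $\epsilon_{kl}$, let $\Theta_{kl}=c\tau\sqrt{t_k\omega_l}\,\epsilon_{kl}$ and
\begin{gather*}
M'=(U+U_1\Theta\Lambda^{-1})\Lambda(V+V_1\Theta\Lambda^{-1})^\top=M+D+Q,\\
D=U_1\Theta V^\top+U\Theta^\top V_1^\top,\qquad Q=U_1\Theta\Lambda^{-1}\Theta^\top V_1^\top .
\end{gather*}
Here $D=\sum_{k,l}\Theta_{kl}E_{kl}$, where the $E_{kl}$ are orthogonal tangent vectors with $\nF{E_{kl}}^2=2$.

\emph{Separation.} We have $\ip QT=c^2s_\perp$ exactly, and $\E\ip DT^2\le2c^2s_1^2$. By Chebyshev's inequality, with probability at least $1-8c^2$,
\[
\ip{M'-M}T\ge c^2s_\perp/2\ge c^2(s_1+s_2)/6 .
\]

\emph{Membership in $\mathcal M$.} Put $\alpha_i=\sum_kt_k(U_1)_{ik}^2$ and $\beta_j=\sum_l\omega_lV_{jl}^2$. Define $\alpha'_j$ and $\beta'_i$ likewise from $V_1$ and $U$. By Cauchy--Schwarz,
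\begin{equation}\label{ab}
\sum_i\alpha_i^2\le1,\qquad \sum_j\beta_j^2\le\nu_2^2,\qquad \max_j\beta_j\le\nu_2^2,
\end{equation}
and the same bounds hold for $\alpha'$ and $\beta'$. Each entry of $U_1\Theta V^\top$ is a sum of signs with variance $c^2\tau^2\alpha_i\beta_j\le c^2\sigma^2/\log d_1$, and similarly for $U\Theta^\top V_1^\top$. Hoeffding's inequality and a union bound give $\nm D\le2\sigma/3$ with probability at least $1-Cc$.

Next, $\zeta_i=\|e_i^\top U_1\Theta\Lambda^{-1/2}\|$ satisfies $\E\zeta_i^2=c^2\tau^2\alpha_i\nF{\Lambda^{-1}}$ and $\E\zeta_i^4\le3(\E\zeta_i^2)^2$. By \eqref{ab}, $\max_i\zeta_i^2\le c\tau^2\nF{\Lambda^{-1}}$ with probability at least $1-3c^2$, and similarly for $V_1$. On these events,
\[
\nm Q\le c\tau\sqrt{r/d_1}\le\sigma/3,\qquad
\nr{U_1\Theta\Lambda^{-1}}^2,\ \nr{V_1\Theta\Lambda^{-1}}^2\le c\sqrt r/d_1\le\nu_1^2 .
\]
The two outer factors of $M'$ have all singular values at least one. Hence $M'$ has rank $r$, incoherence at most $4\mu$ and $\lambda_r(M')\ge\lambda_r$. So $M'\in\mathcal M$.

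\emph{Total variation.} Separating the diagonal and off-diagonal entries of $\Theta\Lambda^{-1}\Theta^\top$,
\[
\E\nF Q^2\le c^4\tau^4\Big(\nF{\Lambda^{-1}}^2+\lambda_r^{-2}\big({\textstyle\sum_k}t_k\big)^2\Big)\le c^4\tau^4\frac{r+d_2}{\lambda_r^2}\le2c^4\tau^2 .
\]
By \eqref{pinsker}, it remains to compare $\E\PP_{M+D}$ with $\PP_M$. Given the design, their $\chi^2$-divergence is $\E\exp(\epsilon^\top J\epsilon')-1$, where $\epsilon'$ is an independent copy of $\epsilon$ and
\[
J=\sum_{a=1}^nv_av_a^\top,\qquad (v_a)_{kl}=\frac{c\tau}\sigma\sqrt{t_k\omega_l}\,\ip{E_{kl}}{X_a}.
\]
We have $\E J=2c^2{\rm diag}(t_k\omega_l)$. If $X_a=e_ie_j^\top$, then $\|v_a\|^2\le2c^2\tau^2\sigma^{-2}(\alpha_i\beta_j+\alpha_j'\beta_i')$. By \eqref{ab},
\[
\E\nF J^2\le\nF{\E J}^2+n\E\|v_1\|^4\le4c^4+16c^4\mu rd_1/n\le20c^4 .
\]
So $\nF J\le c$ with probability at least $1-20c^2$. Replacing the signs by standard Gaussians can only increase the exponential moment. For such designs the divergence is therefore at most $\det(I-J^2)^{-1/2}-1\le e^{c^2}-1$. Averaging over the design bounds the total variation by $Cc$. \qed

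\subsection{Proof of Theorem~\ref{t:init}}
All constants in this subsection are absolute.

\begin{lemma}\label{l:bern}
Fix $B$ and an admissible pair $(S,W)$. Let $\Delta=M-B$ and $Z=\deb(B;\mathfrak B)-M$, for a batch of size $m$ with $\rho\le1$. With probability at least $1-Cd_1^{-2}$,
\[
\max\Big\{\|Z\|,\ \frac{\nr{ZW}}{\nu_1},\ \frac{\nr{Z^\top S}}{\nu_2}\Big\}\le C_1(\rho\|\Delta\|_\#+h_*).
\]
Suppose also that $\mu r^2\le d_1$, and fix vectors $x_j,y_i\in\mathbb R^r$ of norm at most $\nu_2$. Then, with the same probability,
\[
\max_{i,j}\big\{|e_i^\top ZWx_j|,\ |y_i^\top S^\top Ze_j|,\ \nu_1\nu_2\|S^\top ZW\|\big\}\le C\rho(\sigma+\nm\Delta).
\]
\end{lemma}

\begin{lemma}\label{l:det}
Let $\wh U,\wh V$ have orthonormal columns. Suppose that each of $\wh U\wh\Lambda\wh V^\top-M$, $MW-\wh U\wh\Lambda$ and $S^\top M-\wh\Lambda\wh V^\top$ has spectral norm at most $2h$. Suppose also that $\|\Gamma\|\le1/h$ and $\|\Gamma^{-1}-\wh\Lambda\|\le4h$. Then $\|MW\Gamma\|,\|\Gamma S^\top M\|\le C$. Moreover, there is $Q$ with $\|Q\|\le Ch$ such that, for all $E_1$ and $E_2$,
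\begin{equation}\label{factor}
(MW+E_1)\Gamma(S^\top M+E_2^\top)-M=[U,\ E_1/h]\;Q\;[V,\ E_2/h]^\top .
\end{equation}
\end{lemma}

\paragraph{Part (a).} Since $t_1\le C\ell$, under (a) or (b) we may take $\rho$ below any given constant. Write $\Delta_t=M-B^{(t)}$. We show by induction that
\begin{equation}\label{ind}
C_1(\rho\|\Delta_t\|_\#+h_*)\le h_t ,
\end{equation}
with failure probability at most $Cd_1^{-2}$ in each round. This holds for $t=0$, because $\|\Delta_0\|_\#\le b_0\sqrt{d_1d_2}$.

Assume \eqref{ind} and write $F_k=M+Z_k$. By Lemma~\ref{l:bern}, $\|Z_k\|\le h$ for $k=1,\dots,4$. The pair $(P_U\wh U,P_V\wh V)$ is feasible, since $(P_U\wh U-\wh U)^\top F_1=-\wh U^\top P_U^\perp Z_1$, and similarly on the right. Any feasible pair satisfies the three $2h$ bounds of Lemma~\ref{l:det}. It also satisfies $\|S^\top MW-\wh\Lambda\|\le3h$, and hence $\|S^\top F_2W-\wh\Lambda\|\le4h$. So either choice of $\Gamma$ meets the remaining hypotheses of that lemma.

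The pair $(S,W)$ is independent of the last three batches. By Lemma~\ref{l:bern}, $E_1=Z_3W$ and $E_2=Z_4^\top S$ have spectral norms at most $h$, and row norms at most $h\nu_1$ and $h\nu_2$. Now \eqref{factor} gives $\|\Delta_{t+1}\|_\#\le C_2h_t$. This implies \eqref{ind} at $t+1$ once $C_1C_2\rho\le1/2$.

For $t\ge t_0$ we have $h_t\le3C_1h_*$, and so
\begin{equation}\label{floor}
\nm{\Delta_{t+1}}\le Ch_*\nu_1\nu_2=C\sigma\rho\sqrt{\mu r}.
\end{equation}
Under (a), this is at most $\sigma$.

\paragraph{Part (b).} The signal condition gives $\lambda_r\ge18C_1h_*$. For $t\ge t_0$ it follows that $\wh\Lambda\succeq5hI$, so $\Gamma=(S^\top F_2W)^{-1}$. The matrix $\Gamma_0=(S^\top MW)^{-1}$ also meets the hypotheses of Lemma~\ref{l:det}, and $M=MW\Gamma_0S^\top M$. Therefore
\[
B^{(t+1)}-M=-(MW\Gamma)(S^\top Z_2W)(\Gamma_0S^\top M)+Z_3W(\Gamma S^\top M)+(F_3W\Gamma)S^\top Z_4 .
\]
The first term has entries at most $C\nu_1\nu_2\|S^\top Z_2W\|$. The columns of $\Gamma S^\top M$ have norms at most $C\nu_2$ and are independent of $Z_3$. The rows of $F_3W\Gamma$ have norms at most $C\nu_1\le C\nu_2$ and are independent of $Z_4$. The second part of Lemma~\ref{l:bern} yields
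\[
\nm{\Delta_{t+1}}\le C\rho(\sigma+\nm{\Delta_t})\le(\sigma+\nm{\Delta_t})/4 .
\]
By \eqref{floor}, $\nm{\Delta_{t_0+1}}\le\sigma\sqrt{\mu r}$. The remaining rounds reduce this below $\sigma$.

\paragraph{Part (c).} Use $m=\lfloor n/2\rfloor$ observations first, and define $\rho$ and $h_*$ with this $m$. Let $B$ minimize the residual sum of squares over all matrices $SGW^\top$, where $(S,W)$ is admissible with orthonormal columns and $G\in\mathbb R^{r\times r}$. Put
\[
\Delta=B-M,\qquad w=\frac{d_1d_2}m\sum_aX_a,\qquad \Xi=\frac{d_1d_2}m\sum_a\xi_aX_a,
\]
and let $\circ$ denote the entrywise product. With probability at least $1-Cd_1^{-2}$, we have $\|\Xi\|\le Ch_*$ and $\|w-\one\one^\top\|\le Ch_*/\sigma$, as in Lemma~\ref{l:bern}. With the same probability, by \citet{Recht11},
\[
|\ip{w-\one\one^\top}{D\circ D}|\le C\rho\nF D^2\qquad\text{for all $D$ in the range of $\cP$.}
\]

Call $PQ^\top$ of \emph{left type} if $\nr P\le2\nu_1$ and $\nF Q\le\nF\Delta$. Call $P'Q'^\top$ of \emph{right type} if $\nF{P'}\le\nF\Delta$ and $\nr{Q'}\le2\nu_2$. The entrywise product of two such matrices is $\sum_{k,l}(p_k\circ p_l')(q_k\circ q_l')^\top$, in terms of the columns of the factors. By Cauchy--Schwarz, its nuclear norm is at most $4\nu_1\nu_2\nF\Delta^2$; compare \citet{BJ14}. In the decomposition
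\[
\Delta=P_U\Delta+P_U^\perp\Delta P_V+P_U^\perp BP_V^\perp,
\]
the first term is of left type, the second is of right type, and their sum is $\cP\Delta$. The third is of both types. Indeed, $\nr{P_U^\perp S}\le2\nu_1$ and $\nF{GW^\top P_V^\perp}=\nF{\Delta P_V^\perp}$, and symmetrically on the other side. Expanding $\Delta\circ\Delta$ gives
\[
\ip w{\Delta\circ\Delta}\ge(1-C\rho\sqrt{\mu r})\nF\Delta^2\ge\nF\Delta^2/2 .
\]
This holds for every candidate $B$, so a minimizer exists. For the minimizer, $\ip w{\Delta\circ\Delta}\le2\ip\Xi\Delta\le C\sqrt r\,h_*\nF\Delta$. Hence $\nF\Delta\le h:=\sigma\sqrt{d_1d_2}$.

Rotate $S$ and $W$ so that $B=S\wh\Lambda W^\top$ with $\wh\Lambda$ diagonal and nonnegative. Lemma~\ref{l:det} applies with $\wh U=S$, $\wh V=W$ and $\Gamma=(\wh\Lambda+hI)^{-1}$. Split the remaining data into $\lceil C\log d_1\rceil$ groups of size $m'\ge C\mu^2r^2d_1$. In each group, regress the responses in row $i$ on the corresponding rows of $W$, obtaining $\wh c_i$. Regress those in column $j$ on the rows of $S$, obtaining $\wh c_j'$.

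Normalize the sums in these regressions by $d_1d_2/m'$. The Gram matrix for row $i$ has mean $I$, and its mean squared Frobenius error is at most $\mu r^2d_1/m'$. The matrix $M(I-WW^\top)$ has spectral norm at most $h$, so its rows have norm at most $h\nu_1$. The score at the coefficient $W^\top M^\top e_i$ is therefore centered, with second moment at most
\[
\frac{d_1d_2}{m'}(\sigma^2r+h^2\nu_1^2\nu_2^2)\le\frac{2\mu rd_1}{m'}\,h^2\nu_1^2 .
\]
By Markov's inequality, $\|\wh c_i-W^\top M^\top e_i\|\le h\nu_1$ with probability at least $0.9$. Likewise $\|\wh c_j'-S^\top Me_j\|\le h\nu_2$ with probability at least $0.9$. By \eqref{factor}, $|\wh c_i^\top\Gamma\wh c_j'-M_{ij}|\le Ch\nu_1\nu_2=C\mu r\sigma$ with probability at least $0.8$. Let $B^{(0)}_{ij}$ be the median of $\wh c_i^\top\Gamma\wh c_j'$ over the groups. Hoeffding's inequality and a union bound finish the proof. \qed

\appendix
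\section{Proof of Lemma~\ref{l:alg}}
(i) The first identity is the resolvent identity for the two cores. Let $P=I-FF^-$, $Q=I-F^-F$ and $R_1=F_1-\cN(F_1)$. Since $S^\top R_1=0$ and $R_1W=0$, we have $R_1=PR_1Q$. Since $PFW=0$ and $S^\top FQ=0$, we have $PF_1F_1^-F_1Q=PGF_1^-GQ$. Also $PFQ=F-\cN(F)$. Hence
\[
R_1=F-\cN(F)+P(G-GF_1^-G)Q,
\]
which is the claim.

(ii) By \eqref{delta}, $S^\top U$ and $V^\top W$ have all singular values at least $\sqrt3/2$. We have $MM^-=U(S^\top U)^{-1}S^\top$, so $\cN(M)=M$. Also $MM^--P_U=U(S^\top U)^{-1}S^\top P_U^\perp$ has norm at most $2\delta$, and similarly for $M^-M-P_V$. The linear map $T\mapsto H_M$ vanishes at $P_U^\perp TP_V^\perp$. Thus
\[
H_M-\cP T=-(I-MM^-)^\top(\cP T)(I-M^-M)^\top .
\]
The outer factors are within $2\delta$ of $P_U^\perp$ and $P_V^\perp$, and $P_U^\perp(\cP T)P_V^\perp=0$. The bound follows.

(iii) Let $A=S^\top MW$ and $E=S^\top GW$. Then $\|A^{-1}\|\le4/(3\lambda_r)$ and $\nF{A^{-1}}\le\frac43\nF{\Lambda^{-1}}$. Furthermore,
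\[
(A+E)^{-1}=A^{-1}(I+EA^{-1})^{-1}=(I+A^{-1}E)^{-1}A^{-1},
\]
where both inverted brackets have norm at most $3/2$. This gives the bounds on $F^-$. It also gives $\nF{JF^-}\le\frac32\nF{JM^-}$ and $\nF{F^-J}\le\frac32\nF{M^-J}$ for any $J$.

From $M^-FF^-=F^-FM^-=M^-$ and $MM^-M=M$ we get
\[
I-FF^-=(I-MM^-)(I-GF^-),\qquad I-F^-F=(I-F^-G)(I-M^-M).
\]
So $T_F=(I-GF^-)^\top T_M(I-F^-G)^\top$, and
\[
T_F-T_M=-(GF^-)^\top T_M(I-F^-G)^\top-T_M(F^-G)^\top .
\]
Since $\|GF^-\|,\|F^-G\|\le1/2$, the remaining bounds follow. \qed

\section{Proof of Lemma~\ref{l:op}}
By symmetrization and the contraction principle, it suffices to show that $\E\|\sum_{a\le m}\zeta_aX_a\|\le C\sqrt{m/d_2}$. Here the $\zeta_a$ are i.i.d., symmetric and independent of the design, with $\E e^{t\zeta}\le e^{t^2}$. The left side is nondecreasing in $m$. We may therefore replace $m$ by an independent Poisson variable of mean $m$, at the cost of a factor two.

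The resulting matrix $A$ has i.i.d.\ centered entries. For such matrices, \citet[Theorem 1.1]{Seg00} states that
\[
\E\|A\|\le C\big(\E\nr A+\E\nr{A^\top}\big).
\]
Let $N_{ij}$ be the number of samples at $(i,j)$, and $N_*=\max_{i,j}N_{ij}$. Let $N_{\rm line}$ be the largest number of samples in a row or column. Given the counts, the entries of $A$ are independent and sub-Gaussian, with $\E\exp(A_{ij}^2/(8N_*))\le\exp(N_{ij}/(2N_*))$. Summing the exponential moments over rows and columns gives
\[
\E\max\{\nr A^2,\nr{A^\top}^2\}\le8\log(2d_1)\,\E N_*+4\,\E N_{\rm line}.
\]
The maximum of $k$ Poisson variables with means at most $u$ has expectation at most $(\log k+u(e^t-1))/t$ for every $t>0$. Taking $t=\log d_1$ and $t=1$ respectively,
\[
\E N_*\le2+\frac m{d_2\log d_1},\qquad \E N_{\rm line}\le\log(2d_1)+\frac{2m}{d_2}.
\]
The total is at most $C(\log d_1+m/d_2)\le Cm/d_2$. \qed

\section{Proof of Lemma~\ref{l:bern}}
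Let $\phi$ be a linear map into matrices of size at most $d_1\times d_1$. Split $\phi(Z)$ into its $\Delta$ part and its noise part. Set $A_{ij}=\Delta_{ij}\phi(e_ie_j^\top)$ for the former and $A_{ij}=\sigma\phi(e_ie_j^\top)$ for the latter. Define
\[
v^2=\max\Big\{\Big\|\sum_{i,j}A_{ij}A_{ij}^\top\Big\|,\ \Big\|\sum_{i,j}A_{ij}^\top A_{ij}\Big\|\Big\},\qquad R=\max_{i,j}\|A_{ij}\| .
\]
We use the bounded and subexponential matrix Bernstein inequalities \citep[Theorems 1.6 and 6.2]{Tropp12}, noting that $d_1d_2\log d_1/m=\rho^2/\nu_2^2$. With probability at least $1-d_1^{-4}$, each part has norm at most
\[
C\big(\rho v/\nu_2+\rho^2R/\nu_2^2\big).
\]
With $N=\|\Delta\|_\#$, the pairs $(v,R)$ are bounded as follows:
\[
\begin{array}{c|c|c}
\phi(Z)&\Delta\text{ part}&\text{noise part}\\\hline
Z&(N\nu_2,\ N\nu_1\nu_2)&(\sigma\sqrt{d_1},\ \sigma)\\
e_i^\top ZW\ \text{ or }\ S^\top Ze_j&(N\nu_1\nu_2,\ N\nu_1\nu_2^2)&(\sigma\sqrt r,\ \sigma\nu_2)
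\end{array}
\]
Since $h_*=\rho\sigma\sqrt{d_1}/\nu_2$ and $d_1^{-1/2}\le\nu_1\le\nu_2$, a union bound gives the first claim.

For each map in the second claim, $v\le\beta\nu_2$ and $R\le\beta\nu_2^2$, where $\beta=\sigma+\nm\Delta$. For the map $\nu_1\nu_2S^\top ZW$, this uses $\nu_1\sqrt r\le1$. Another union bound completes the proof. \qed

\section{Proof of Lemma~\ref{l:det}}
We have $\|\Gamma\wh\Lambda\|,\|\wh\Lambda\Gamma\|\le5$, and hence $\|MW\Gamma\|,\|\Gamma S^\top M\|\le7$. Replacing $MW$ by $\wh U\wh\Lambda$ and then $S^\top M$ by $\wh\Lambda\wh V^\top$ changes $MW\Gamma S^\top M$ by at most $24h$ in spectral norm. Also $\|\wh\Lambda\Gamma\wh\Lambda-\wh\Lambda\|=\|\wh\Lambda\Gamma(\wh\Lambda-\Gamma^{-1})\|\le20h$. So $\|MW\Gamma S^\top M-M\|\le46h$, and \eqref{factor} holds with
\[
Q=\begin{pmatrix}U^\top(MW\Gamma S^\top M-M)V&hU^\top MW\Gamma\\ h\Gamma S^\top MV&h^2\Gamma\end{pmatrix}.
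\]
Each block has norm at most $Ch$. \qed
\end{document}
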